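\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
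\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Full-Rate STBCs with the Least ML-Decoding Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Silver codes are full-rate space-time block codes (STBCs) for $n_t=2^a$ transmit and $n_r$ receive antennas. For square $M$-QAM, their ML-decoding complexity is of the order of $M^{n_t(n_{min}-\frac34)-0.5}$, where $n_{min}=\min(n_t,n_r)$. In this paper, STBCs of lower complexity are constructed for every $n_t\geq3$, and matching lower bounds are proved for decoders based on Hurwitz-Radon orthogonality, namely multi-group, conditional and generalized distributive law decoders. For full-diversity STBCs and $n_r\geq\max(2,n_t/2)$, the least complexity is shown to be exactly $M^{n_tn_{min}-\sigma_1/2}$, with $\sigma_1=\lceil (n_t-1)^2/2\rceil+3$. For STBCs with a non-vanishing determinant, it is exactly $M^{n_t(n_{min}-1)}$ when $n_t$ is even and $n_r\geq2$. It is exactly $M^{n_t(n_{min}-\frac12-\frac1{2p})}$ when $n_t$ is odd with least prime factor $p$ and $n_r\geq n_t$. For $n_r\geq n_t$, the optimal codes can be made arbitrarily close to information lossless. Exact information losslessness costs a factor of at most $M^{3/2}$, and costs nothing for the non-vanishing determinant codes unless 4 divides $n_t$.
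\end{abstract}

\section{Introduction and Background}
A full-rate STBC for an $n_t\times n_r$ system carries $n_tn_{min}$ complex symbols in $n_t$ channel uses, so that exhaustive maximum likelihood (ML) decoding takes $M^{n_tn_{min}}$ operations. The search can be shortened when many pairs of weight matrices are Hurwitz-Radon (HR) orthogonal \cite{BHV}. For 2 transmit antennas, the Silver code \cite{Silver} combines a complexity of $M^2$ with information losslessness and a non-vanishing determinant (NVD). Srinath and Rajan \cite{SR} generalized it to $n_t=2^a$ and obtained the complexity $M^{n_t(n_{min}-\frac34)-0.5}$. They left open the problems of securing full-diversity and NVD at this complexity, and of treating other values of $n_t$.

NVD codes for asymmetric systems were subsequently built from division algebras \cite{VHO}, \cite{MIDO}. For $n_r=2$ and $n_t=4,6,8,12$, the lowest complexities listed in \cite[Table I]{MIDO} are $M^{4.5}$, $M^7$, $M^{9.5}$ and $M^{14.5}$, which is the order obtained in \cite{SR}. When NVD and information losslessness are not required, more is possible. Natarajan and Rajan \cite{NR1} used 2-group decodable subcodes with $\lfloor n_t/2\rfloor^2+1$ real symbols per group (see also \cite{Ren}) to obtain full-diversity codes whose complexity exponent is $\frac78n_t^2+O(n_t)$ for $n_r\geq n_t$. They asked for a lower bound, and whether their codes have the NVD property. Berhuy, Markin and Sethuraman \cite{BMS} proved that the exponent is at least $(n_t^2+1)/2$ for conditional decoding without quantization.

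All these results concern conditional decoding. The generalized distributive law (GDL) gives a wider class of exact ML decoders. It was applied to STBCs in \cite{GDL}, where it was shown to lower the order of complexity of the Toeplitz and the overlapped Alamouti codes. Here, we design full-rate codes for the GDL decoder and determine how far it can go. The contributions are as follows.
\begin{enumerate}
\item We determine the least complexity of full-rate, full-diversity STBCs for all $n_t\geq 2$ and $n_r\geq\max(2,n_t/2)$ (Theorem \ref{thmFD}). For $n_r\geq n_t$, the exponent is $\frac34n_t^2+\frac12n_t+O(1)$.
\item We determine the least complexity of full-rate NVD codes for even $n_t$ and all $n_r\geq2$, and for odd $n_t$ and $n_r\geq n_t$ (Theorem \ref{thmNVD}). No algebraic structure is assumed in the lower bounds. The four complexities quoted above become $M^4$, $M^6$, $M^8$ and $M^{12}$.
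\end{enumerate}

Section \ref{sec2} describes the codes and the decoders, and Section \ref{sec3} relates the complexity to the weight matrices. Full-diversity codes are treated in Section \ref{sec4} and NVD codes in Section \ref{sec5}. A comparison with known codes is made in Section \ref{sec6}, and Section \ref{sec7} lists what remains open.

{\it Notations:} We write $n=n_t\geq2$ and $j=\sqrt{-1}$. Matrices and vectors are set in bold, and $\bX^H$ is the conjugate transpose of $\bX$. The words orthogonal and orthonormal refer to the inner product $\langle\bX,\bY\rangle=\mathrm{Re}\,\tr(\bX\bY^H)$. The symbol $\perp$ is reserved for HR-orthogonality: $\bA\perp\bB$ means $\bA\bB^H+\bB\bA^H=\mathbf O$. For sets, $\cX\perp\cY$ means that this holds for all $\bA\in\cX$ and $\bB\in\cY$. The set of all weight matrices that are HR-orthogonal to $\cX$ is $\cX^\perp$. The weight matrices of the Alamouti code are $\bQ_1=\bI_2,\bQ_2,\bQ_3,\bQ_4$. They are unitary and mutually HR-orthogonal, and $\det\sum c_a\bQ_a=\sum c_a^2$ for complex $c_a$.

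\section{System Model}\label{sec2}
We use the block fading model of \cite{SR} with $n\times n$ codewords. The receiver knows the channel $\mathbf H$ and minimizes $\Vert\bY-\sqrt{SNR/n}\,\mathbf{HS}\Vert^2$ over the codewords $\mathbf S=\sum_{i=1}^Ks_i\bA_i$. The weight matrices $\bA_i$ are linearly independent over $\RR$, and the $s_i$ take values independently from $\sqrt M$-PAM. Any rotation or scaling of the constellation is absorbed into the $\bA_i$. The STBC is full-rate if $K=2nn_{min}$.

\begin{definition}({\it Full-diversity and NVD}) Let $\Lambda$ be the lattice generated by the weight matrices. The STBC has full-diversity (for every $M$) if all nonzero elements of $\Lambda$ are invertible. It has the NVD property if $|\det|$ is bounded away from zero on these elements.
\end{definition}

\begin{definition}({\it Cubic codes}) The STBC is $\epsilon$-cubic if, after a common scaling, the matrix $[\langle\bA_i,\bA_l\rangle]$ has all its eigenvalues in $[1-\epsilon,1+\epsilon]$. It is cubic if this holds with $\epsilon=0$.
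\end{definition}

A cubic code with $K=2n^2$ has an orthogonal generator matrix and is therefore information lossless \cite{SR}. An $\epsilon$-cubic code with $K=2n^2$ loses at most $n\log\frac{1+\epsilon}{1-\epsilon}$ per channel use at every SNR, since its normalized input covariance is at least $\frac{1-\epsilon}{1+\epsilon}$ times that of a cubic code.

The ML metric is a quadratic polynomial in the $s_i$, and the term $s_is_l$ is absent for all $\mathbf H$ exactly when $\bA_i\perp\bA_l$ \cite{BMS}. Identify the symbols with their weight matrices, and join two of them by an edge if they are not HR-orthogonal. The decoder eliminates the symbols in some order $v_1,\dots,v_K$. Let $\cC_t$ be the connected component of $v_t$ in the graph induced on $\{v_1,\dots,v_t\}$. Step $t$ takes the terms of the metric that involve $\cC_t$ and tabulates their minimum over the symbols of $\cC_t$. The table is indexed by the values of the $K-|\cC_t|-|\cC_t^\perp|$ neighbors of $\cC_t$, none of which has yet been eliminated. Each entry is obtained from earlier tables by a search over the $\sqrt M$ values of $v_t$. If $\cC_t=\{v_t\}$, quantization replaces this search. Backtracking through the tables gives the ML codeword.

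\begin{definition}\label{defsav}({\it Saving}) Put $\sigma(t)=|\cC_t|+|\cC_t^\perp|-1$ if $|\cC_t|>1$, and $\sigma(t)=1+|\cC_t^\perp|$ otherwise. The saving $\sigma$ of the STBC is the maximum, over all orders, of $\min_t\sigma(t)$. Its ML-decoding complexity is of the order of $M^{(K-\sigma)/2}$.
\end{definition}

This covers the GDL decoders of \cite{GDL}, because removing the leaves of a junction tree one at a time yields an elimination order. It also covers multi-group and conditional decoding, nested to any depth. For example, conditional decoding of mutually HR-orthogonal groups of sizes $d_1\geq\dots\geq d_g$ saves $d_2+\dots+d_g+1$. The decoder of \cite{SR} has four groups of size $n/2$ and saves $3n/2+1$. All our lower bounds refer to Definition \ref{defsav}.\footnote{Some such model is necessary. For fixed $n$, convex integer programming \cite{KP} takes time polynomial in $\log M$ and the precision of the input, with constants that grow rapidly with $n$.}

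\section{Relationship between weight matrices and the ML-decoding complexity}\label{sec3}
Our constructions use two patterns of HR-orthogonality.

\begin{lemma}\label{pattern}
Let $\cX$ and $\cY$ be disjoint sets of $s$ weight matrices each. The saving is at least $s$ in either of the following cases.
\begin{enumerate}
\item $\cX=\{\bA_1,\dots,\bA_s\}$, $\cY=\{\bB_1,\dots,\bB_s\}$, and $\bA_i\perp\bB_l$ whenever $i+l\leq s+1$.
\item $\cX$ and $\cY$ are partitioned into sets $\cX_a$ and $\cY_a$ with $|\cX_a|=|\cY_a|$, $\cX_a\perp\cY_a$, and $\cX_a\perp\cX_b$ for $a\neq b$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Step $t$ involves only $v_t$ and the neighbors of $\cC_t$, and $\sigma(t)$ is at least the number of remaining symbols. Eliminate $\cX$ first, in the listed order in case 1). After step $s$, no symbol of $\cX$ is involved. Let $t\leq s$. In case 1), step $t$ involves none of $\bA_1,\dots,\bA_{t-1},\bB_1,\dots,\bB_{s+1-t}$. In case 2), $\cC_t$ lies in some $\cX_a$, and the step involves neither $\cY_a$ nor any $\cX_b$ with $b\neq a$. So $\sigma(t)\geq s$ for all $t$.
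\end{IEEEproof}

The next lemma reduces every lower bound to a statement about mutually HR-orthogonal sets.

\begin{lemma}\label{family}
Let $\mu$ be a function on nonempty sets of weight matrices that equals 1 on singletons. Call $\cX$ {\it light} if $\cX^\perp\neq\emptyset$ and $\mu(\cX)<n$. If $\sigma\geq2$, there is a family of nonempty, mutually HR-orthogonal sets of total size at least $\sigma$. It consists of one or more light sets and possibly one further set $\cC^\perp$, where $\cC$ contains these light sets and $\mu(\cC)\geq n$.
\end{lemma}
\begin{IEEEproof}
Take an optimal order. If every $\cC_t$ is light, use the components of the whole graph, whose total size is $K\geq\sigma$. Otherwise, let $\cC=\cC_t$ be the first that is not light. It is not a singleton, for then $\cC^\perp=\emptyset$ and $\sigma(t)=1$. The components of $\cC\setminus\{v_t\}$ are earlier sets $\cC_{t'}$, and so they are light. Add $\cC^\perp$ to them if it is nonempty, in which case $\mu(\cC)\geq n$. The total size is $\sigma(t)\geq\sigma$.
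\end{IEEEproof}

Parts 1) and 3) of the following lemma are essentially in \cite{BMS}.

\begin{lemma}\label{commute}
Suppose that the weight matrices are invertible.
\begin{enumerate}
\item If $\bB\in\cX^\perp$, then $j\bB^{-1}\bA$ is Hermitian for all $\bA\in\cX$. Hence $\cX$ is linearly independent over $\CC$.
\item If $\cX\perp\cY$, then $\bA\bA'^{-1}$ commutes with $\bB\bB'^{-1}$ for all $\bA,\bA'\in\cX$ and $\bB,\bB'\in\cY$.
\item If $\bA,\bB,\bC$ are mutually HR-orthogonal, then $\bA\bC^{-1}\bB=-\bB\bC^{-1}\bA$. In particular, $n$ is even.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The relation $\bA\perp\bB$ reads $\bB^{-1}\bA=-\bA^H\bB^{-H}$, which gives 1). If $\bB\perp\bA$ and $\bB\perp\bC$, then
\[\bA\bC^{-1}\bB=-\bA\bB^H\bC^{-H}=\bB\bA^H\bC^{-H}.\]
With $\bC=\bA'$, this shows that $\bB^{-1}\bA\bA'^{-1}\bB$ is the same for all $\bB\in\cY$, which is 2). If also $\bA\perp\bC$, it gives the identity in 3), and taking determinants shows that $n$ is even.
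\end{IEEEproof}

\section{Construction of full-diversity codes with the least complexity}\label{sec4}

\begin{theorem}\label{thmFD}
Let $n_r\geq2$ and $\sigma_1=\lceil(n-1)^2/2\rceil+3$.
\begin{enumerate}
\item For every $\epsilon>0$, there is an $\epsilon$-cubic, full-rate, full-diversity STBC with saving at least $\min(nn_{min},\sigma_1)$.
\item There is a cubic, full-rate, full-diversity STBC with saving at least $\min(nn_{min},\sigma_1-2)$. For $n=2$ and $n=4$, there is one with saving $\sigma_1$.
\item No STBC with invertible weight matrices, of any rate, has saving greater than $\sigma_1$.
\end{enumerate}
For $n_r\geq\max(2,n/2)$ we have $nn_{min}\geq\sigma_1$, so the least complexity is exactly $M^{nn_{min}-\sigma_1/2}$.
\end{theorem}

For $n=2$, the Silver code proves 1) and 2). We therefore take $n\geq3$ in the construction. Throughout this section,
\[f(1)=1,\qquad f(2k)=k^2+1,\qquad f(2k+1)=k^2+2\quad(k\geq1).\]

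\subsection{The weight matrices}
Define a chain $\cP_1\subset\cP_2\subset\dots\subset\cP_{2n-1}$ of real spaces of Hermitian matrices. Let $\cP_1=\RR\bI_n$, let $\cP_{2n-1}$ contain all Hermitian matrices, and put
\begin{align*}
\cP_{2k}&=\{\diag(\bZ,a\bI_{n-k})\},&&1\leq k\leq n-1,\\
\cP_{2k+1}&=\{\diag(\bZ,b,a\bI_{n-k-1})\},&&1\leq k\leq n-2,
\end{align*}
where $\bZ$ is a $k\times k$ Hermitian matrix and $a,b\in\RR$. Then $\dim\cP_\rho=f(\rho)$ for $\rho\leq2n-2$. Let a prime denote reversal of the order of the rows and of the columns. From the block structure, $\cP_\rho$ commutes with $\cP'_{2n-\rho}$. Two Hermitian matrices $\bX,\bY$ commute exactly when $\bX\perp j\bY$, so $\cP_\rho\perp j\cP'_{2n-\rho}$. One such pair of spaces underlies the 2-group decodable codes of \cite{NR1}. We use the whole chain.

Gram-Schmidt orthonormalization along the chain gives an orthonormal basis $\bE_1=\bI_n/\sqrt n,\bE_2,\dots,\bE_{n^2}$ of the Hermitian matrices, with algebraic entries. We claim that
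\begin{equation}\label{stair}
\bE_i\text{ commutes with }\bE_l'\quad\text{whenever }i+l\leq\sigma_1+1.
\end{equation}
Suppose that they do not commute, and let $\rho$ be least with $\bE_i\in\cP_\rho$. Then $\rho\geq2$, $i>f(\rho-1)$ and $l>f(2n-\rho)$. The arguments $\rho-1$ and $2n-\rho$ add up to $2n-1$. Hence $f(\rho-1)+f(2n-\rho)$ is either $k^2+(n-1-k)^2+3$ for some $k$, or $(n-1)^2+2$. Both are at least $\sigma_1$, so $i+l\geq\sigma_1+2$. This proves \eqref{stair}.

\subsection{Full-diversity and information losslessness}
The matrices $\bE_i$ and $j\bE'_i$ together form an orthonormal basis of $\CC^{n\times n}$, but many of them are singular. We give two modifications. In each, the code uses $\bA_i$ and $\bB_i=j\bA_i'$ for $i\leq nn_{min}$.

To prove 1), we use a transcendental number, as in \cite{DTB}. Take $\bA_i=\bE_i+\theta^i\bI_n$, with $\theta>0$ transcendental and small enough for the code to be $\epsilon$-cubic. By \eqref{stair}, Lemma \ref{pattern} gives the stated saving. A nonzero element of $\Lambda$ is $\bX+\lambda\bI_n$, where $\bX$ has algebraic entries and $\lambda$ is a nonconstant polynomial in $\theta$ with coefficients in $\mathbb Z[j]$. Since $-\lambda$ is transcendental, it is not an eigenvalue of $\bX$. So the code has full-diversity.

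To prove 2), put $\bL_1=\bE_1$ and, for $1\leq i<n^2$,
\[\bA_i=\cos\theta_i\,\bL_i+\sin\theta_i\,\bE_{i+1},\qquad\bL_{i+1}=-\sin\theta_i\,\bL_i+\cos\theta_i\,\bE_{i+1},\]
with $\bA_{n^2}=\bL_{n^2}$. The $\bA_i$ are orthonormal, and $\bA_i$ lies in the span of $\bE_1,\dots,\bE_{i+1}$. So the code is cubic, and $\bA_i\perp\bB_l$ for $i+l\leq\sigma_1-1$. Lemma \ref{pattern} again gives the saving.

The coordinates of $\bE_1$ in the basis $\{\bA_i\}$ are $(\cos\theta_1,-\sin\theta_1\cos\theta_2,\dots)$, and these range over all unit vectors. Fix integers $y_i,z_i$, not all zero. For suitable angles, one of $\sum y_i\bA_i$ and $\sum z_i\bA'_i$ is therefore a nonzero multiple of $\bI_n$. As both are Hermitian, $\sum y_i\bA_i+j\sum z_i\bA'_i$ is then invertible. Its determinant is thus a nonzero analytic function of the angles, and vanishes only on a null set. There are countably many choices of the integers, so almost all angles give full-diversity.

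\subsection{An illustration for $n_t=4$}
Here $\sigma_1=8$, and this saving can be had with a cubic code. Let $\cV_a=\{\diag(x_1\bQ_a,x_2\bQ_a):x_1,x_2\in\RR\}$ for $a=1,\dots,4$, and let $\cV_0$ be the space of matrices whose two diagonal $2\times2$ blocks vanish. The nine spaces $\cV_a$, $j\cV_a$, $\cV_0$ are orthogonal. Choose an orthonormal basis in each, and keep only $8n_{min}-16$ elements of the last one. The bases $\cX_a$ of $\cV_a$ and $\cY_a$ of $j\cV_a$ satisfy case 2) of Lemma \ref{pattern} with $s=8$.

Rotate the nine bases independently. The nine components of a fixed nonzero integer combination then range independently over spheres. If the component in $\cV_0$ is nonzero, it can be made $\zeta\bX$, with $\bX$ a fixed invertible matrix and any $|\zeta|=1$. The determinant is then a polynomial of degree 4 in $\zeta$. Otherwise, the determinant is $\prod_{t=1}^2\sum_a(x_{at}+jy_{at})^2$, where the pairs $(x_{a1},x_{a2})$ and $(y_{a1},y_{a2})$ range over circles, not all of radius zero. Each factor is then a nonconstant analytic function. In both cases the determinant is not identically zero on the connected group of rotations, so almost all rotations give full-diversity. This completes the proof of 2).

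For $n_r=2$, the decoder is as follows. The symbols of $\cX_a$ interfere only with the six symbols of the $\cY_b$, $b\neq a$. For each $a$, tabulate the best of the $M$ values of $\cX_a$ against the $M^3$ values of these six symbols. Then search over the $M^4$ values of $\cY_1,\dots,\cY_4$. The complexity is $M^4$.

\subsection{Optimality}
For a nonzero real space $\cV$ of $n\times n$ Hermitian matrices, put $\rho(\cV)=\max_{\bx\in\CC^n}\dim_\RR\cV\bx$. The first step of the next proof is a standard device in the study of locally linearly dependent operators \cite{BS}.

\begin{lemma}\label{herm}
Let $\rho=\rho(\cV)$.
\begin{enumerate}
\item $\dim\cV\leq\rho+\lfloor(\rho-1)/2\rfloor^2$. If equality holds and $\rho\geq3$, then $\cV$ contains a matrix of rank one.
\item If $\cV$ contains an invertible matrix and $\rho\leq2n-2$, then $\dim\cV\leq f(\rho)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
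Let $\Omega$ be the dense open set of vectors $\bx$ such that $\dim\cV\bx=\rho$ and $\bx^H\cV\bx\neq0$. For $\bx\in\Omega$, put $\cV_\bx=\{\bZ\in\cV:\bZ\bx=\mathbf 0\}$ and $\cW_\bx=\cV\bx\cap j\cV\bx$. Choose $\bZ_1,\dots,\bZ_\rho\in\cV$ such that the $\bZ_i\bx$ span $\cV\bx$. Let $\bZ\in\cV_\bx$ and $\by\in\CC^n$. For real $t\neq0$, the $\rho+1$ vectors $\bZ_i(\bx+t\by)$ and $\bZ\by=\bZ(\bx+t\by)/t$ are dependent over $\RR$. Letting $t\to0$ gives $\bZ\by\in\cV\bx$. The range of $\bZ$ is a complex space, so it lies in $\cW_\bx$.

The functional $\mathbf v\mapsto\bx^H\mathbf v$ is real valued and not identically zero on $\cV\bx$. Hence it vanishes on $\cW_\bx$, and $2\dim_\CC\cW_\bx\leq\rho-1$. The Hermitian matrices with range in $\cW_\bx$ form a space of dimension $(\dim_\CC\cW_\bx)^2$, and $\dim\cV=\rho+\dim\cV_\bx$. This proves the inequality in 1). In case of equality, $\cV_\bx$ contains all these matrices, which gives the second assertion. Since $\cV\bx$ is not a complex space for $\bx\in\Omega$, we also obtain
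\begin{equation}\label{square}
\dim_\CC\CC\cV\by\leq r\ \text{ for all }\by\quad\Longrightarrow\quad\rho\leq2r-1\ \text{ and }\ \dim\cV\leq r^2.
\end{equation}

If $\rho$ is 1 or even, 2) follows from 1). Let $\rho=2k+1$ with $1\leq k\leq n-2$, and suppose that $\dim\cV>k^2+2$. For $\bx\in\Omega$ we then have $\dim\cV_\bx>(k-1)^2$. By \eqref{square} applied to $\cV_\bx$, the space $\CC\cV_\bx\by\subseteq\cW_\bx$ has dimension at least $k$ for all $\by$ in a dense open set. Therefore $\dim_\CC\cW_\bx=k$, and $\cW_\bx\subseteq\CC\cV\by$ for these $\by$. It also follows that $\dim_\CC\CC\cV\by=\rho-k=k+1$ for every $\by\in\Omega$.

Choose $\bx,\tilde\bx\in\Omega$ with $\tilde\bx^H\cW_\bx\neq0$. Then $\cW_{\tilde\bx}\neq\cW_\bx$, so $\CC\cV\by=\cW_\bx+\cW_{\tilde\bx}$ for a dense set of $\by$. Thus every matrix in $\cV$ has rank at most $k+1<n$, a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thmFD}, part 3)]
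For a set $\cX$ of weight matrices, let $\mu(\cX)$ be the maximum, over row vectors $\mathbf h$, of the dimension of the real span of $\mathbf h\cX$. The maximum is attained on a dense open set. If $\bA\perp\bB$, then $\mathrm{Re}(\mathbf h\bA(\mathbf h\bB)^H)=0$. So the values of $\mu$ on mutually HR-orthogonal sets add up to at most $2n$. If $\bB\in\cX^\perp$, then $\mu(\cX)=\rho(\cV)$, where $\cV$ is the real span of the Hermitian matrices $j\bB^{-1}\cX$.

Take the family $\cX_1,\dots,\cX_g$ of Lemma \ref{family} and put $\rho_i=\mu(\cX_i)$. Then $\sum\rho_i\leq2n$, every $\rho_i$ is at most $n$, and at most one equals $n$. By Lemma \ref{herm}, $|\cX_i|\leq f(\rho_i)$. If $n=2$, the total size is at most $\sum\rho_i\leq4=\sigma_1$. If $n\geq3$ and $g\leq2$, it is at most $f(n-1)+f(n)=\sigma_1$.

It remains to treat $g\geq3$, in which case $n=2k\geq4$ by Lemma \ref{commute}. Write $f(\rho_i)=\rho_i+\kappa_i^2$, with $\kappa_i=\max(\lfloor\rho_i/2\rfloor-1,0)$. Note that $\kappa_i\leq k-2$ when $\rho_i<n$.

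\emph{Case} 1) All $\rho_i<n$. If two or more of the $\kappa_i$ are positive, then $\sum\kappa_i\leq\frac12\sum\rho_i-2\leq2k-2$. The bound $2k-2$ holds trivially otherwise. So the total size is at most $2n+(k-2)(2k-2)=\sigma_1$.

\emph{Case} 2) $\rho_1=n$. The other $\rho_i$ add up to at most $n$, and the same argument gives $\sum_{i>1}\kappa_i\leq k-2$. Take $\bB\in\cX_2$ and $\bC\in\cX_3$. By Lemma \ref{commute}, every matrix in the span of $j\bB^{-1}\cX_1$ anticommutes with the invertible matrix $\bB^{-1}\bC$, and so is traceless. A traceless Hermitian matrix cannot have rank one. Hence $|\cX_1|\leq f(n)-1$ by Lemma \ref{herm}, and the total size is at most $2n-1+(k-1)^2+(k-2)^2=\sigma_1$.
\end{IEEEproof}

\section{Extension to codes with a non-vanishing determinant}\label{sec5}

\begin{theorem}\label{thmNVD}
Let $n_r\geq2$. Put $\sigma_2=2n$ if $n$ is even, and $\sigma_2=n+n/p$ if $n$ is odd with least prime factor $p$.
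\begin{enumerate}
\item If $4\nmid n$, there is a cubic, full-rate NVD code with saving at least $\sigma_2$.
\item If $4\mid n$, there is an $\epsilon$-cubic, full-rate NVD code with saving at least $\sigma_2$ for every $\epsilon>0$, and a cubic one with saving at least $\sigma_2-3$.
\item No NVD code, of any rate, has saving greater than $2n$.
\item If $n$ is odd, no NVD code with $K=2n^2$ has saving greater than $\sigma_2$.
\end{enumerate}
\end{theorem}

In each construction we produce $2n^2$ weight matrices, of which at most $4n$ are used in Lemma \ref{pattern}. For $n_r<n$, keep any $2nn_r$ matrices that include these.

\subsection{The division algebra}
We use cyclic algebras with a non-norm element of modulus one, as in \cite{ESK}. Standard facts about simple algebras are taken from \cite{Pierce}. Given $N\geq1$, choose a prime $\ell\equiv1\pmod{8N}$. Let $E$ be the subfield of degree $N$ of the $\ell$-th cyclotomic field. It is totally real and cyclic, with generator $\tau$ of its Galois group.

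By Dirichlet's theorem, there is a prime $r\equiv1\pmod{28}$ that is a primitive root modulo $\ell$. Let $\KK$ be $\QQ(j)$ or $\QQ(\sqrt{-7})$. Then $r=\pi\bar\pi$ in the ring of integers of $\KK$, and $\pi$ is inert in $E\KK$. The element $\gamma=\pi/\bar\pi$ has valuation 1 at $\pi$, so none of $\gamma,\dots,\gamma^{N-1}$ is a norm from $E\KK$ to $\KK$.

Identify $x\in E\KK$ with $\diag(x,\tau x,\dots,\tau^{N-1}x)$. Let $\bU$ have the entries $\bU(i,i+1)=1$ and $\bU(N,1)=\gamma$, and zeros elsewhere. Then $\bU$ is unitary, $\bU x=\tau(x)\bU$ and $\bU^N=\gamma\bI_N$. By Wedderburn's criterion, $\cD=\bigoplus_{t=0}^{N-1}E\KK\,\bU^t$ is a division algebra with center $\KK$. For $x,y\in E$ and $0\leq t,t'<N$,
\begin{equation}\label{layers}
\tr\big(x\bU^t(y\bU^{t'})^H\big)=\delta_{tt'}\Tr_{E/\QQ}(xy).
\end{equation}
Any lattice in a division algebra with center $\KK$ has the NVD property. Indeed, a multiple of it lies in an order, where the nonzero determinants are algebraic integers of $\KK$ and have modulus at least 1.

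Write $\Sigma_m$ for the sum of $m$ squares, and $[a,b,\dots]$ for a diagonal quadratic form. We need the following facts \cite{Lam}.
\begin{enumerate}
\item[(F1)] The trace form of a Galois extension of odd degree has an orthonormal basis. It is a sum of squares over the extension field, and Springer's theorem descends the isometry.
\item[(F2)] In a rational quadratic space with an orthonormal basis, every orthonormal set extends to such a basis (Witt's theorem).
\item[(F3)] Over a totally real number field, a totally positive definite form in four or more variables represents 1 (Hasse-Minkowski).
\item[(F4)] Over $\QQ$, $c\Sigma_4\cong\Sigma_4$ for all $c>0$, and $c\Sigma_2\cong\Sigma_2$ if $c$ is a nonzero sum of two squares.
\end{enumerate}

\subsection{Odd $n_t$}
Take $N=n$ and $\KK=\QQ(j)$, and let $F\subset E$ have degree $m=n/p$. By (F1), there are orthonormal bases $\phi_1,\dots,\phi_m$ of $F/\QQ$ and $\xi=\xi_1,\xi_2,\dots,\xi_p$ of $E/F$. By \eqref{layers}, $\cD$ has an orthonormal $\QQ$-basis.

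For $y\in E\KK$, the Hermitian matrix $\bZ=y\bU^m+(y\bU^m)^H\in\cD$ has zero diagonal and commutes with $F$. The diagonal part of $\bZ^2$ is $y\bar y+\tau^{-m}(y\bar y)$. So, for $x_1,x_2\in F$,
\[\langle\xi x_1\bZ,\xi x_2\bZ\rangle=\Tr_{F/\QQ}\big(x_1x_2\,\psi(y)\big),\qquad\psi(y)=\Tr_{E/F}\big((\xi^2+\tau^m(\xi)^2)y\bar y\big).\]
The form $\psi$ is totally positive definite in $2p$ variables over $F$. By (F3), we can choose $y$ with $\psi(y)=1$.

Let $\bA_1,\dots,\bA_{n+m}$ be the following three lists, in this order: the $\xi\phi_i$, the $\xi_a\phi_i$ with $a\geq2$, and the $\xi\phi_i\bZ$. Put $\bB_i=j\bA_i$. The matrices $\xi^{-1}\bA_i$ are Hermitian. Two of them commute unless one comes from the second list and the other from the third, and in that case their indices add up to at least $n+m+2$. Left multiplication preserves HR-orthogonality, so case 1) of Lemma \ref{pattern} holds with $s=n+m$.

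The $\bA_i$ are orthonormal, and so are the $\bB_i$. Also $\langle\bA_i,\bB_l\rangle=0$, because the two matrices are HR-orthogonal or have disjoint supports. By (F2), these matrices extend to an orthonormal $\QQ$-basis of $\cD$, which is the required code.

\subsection{$n_t=2m$ with $m$ odd}
Take $N=m$ and $\KK=\QQ(\sqrt{-7})$. The algebra $\mathcal Q=\bigoplus_a\KK\bQ_a$ is that of the Silver code \cite{Silver}. It is a division algebra because 2 splits in $\KK$ and the Hamilton quaternions do not split over $\QQ_2$. Since the degrees are coprime, $\mathcal Q\otimes_\KK\cD$ is a division algebra too. Put
\[\bP=7\bI_2+\sqrt{-7}\,(\bQ_2+\bQ_3+\bQ_4),\qquad\bT=2\sqrt{-7}\,\bP^{-1}.\]
The matrix $\bP$ is Hermitian with trace 14 and determinant 28, hence positive definite, and $\bT\in\mathcal Q$ is anti-Hermitian. We have $\tr(\bP\bT\bT^H)=28\,\tr(\bP^{-1})=14$, and
\[\langle\bP^{1/2}\bQ_a,\bP^{1/2}\bT\bQ_b\rangle=\mathrm{Re}\big(-2\sqrt{-7}\,\tr(\bQ_a\bQ_b^H)\big)=0.\]
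So the eight matrices $\bP^{1/2}\bQ_a$ and $\bP^{1/2}\bT\bQ_a$ are orthogonal, with squared norm 14. Let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $E/\QQ$, and take the weight matrices
\[\bP^{1/2}\bQ_a\otimes\phi_i\bU^t,\qquad\bP^{1/2}\bT\bQ_a\otimes\phi_i\bU^t,\qquad0\leq t<m.\]
The code is cubic by \eqref{layers}. It has the NVD property, since it is $\bP^{1/2}\otimes\bI_m$ times a lattice in $\mathcal Q\otimes_\KK\cD$. Let $\cX_a$ and $\cY_a$ be the matrices of the first and of the second kind with index $a$ and $t=0$. As $\bQ_a\perp\bT\bQ_a$, case 2) of Lemma \ref{pattern} holds with $s=4m=2n$. This completes the proof of part 1).

\subsection{$n_t=2m$ with $m$ even}
Take $N=n$ and $\KK=\QQ(j)$. Write $E=F\oplus Fy$, where $F$ is the fixed field of $\tau^m$ and $\tau^m(y)=-y$. The matrix $\bW=\bar\pi\bU^m$ is Hermitian, satisfies $\bW^2=r\bI_n$, commutes with $F$ and anticommutes with $y$. Hence $jy$, $j\bW$ and $y\bW$ are anti-Hermitian, anticommute pairwise and commute with $F$. (Quaternion subalgebras of this kind were used for conditional decoding in \cite{VHO}.) The spaces
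\[\cV_1=F,\qquad\cV_2=jFy,\qquad\cV_3=jF\bW,\qquad\cV_4=Fy\bW\]
therefore satisfy $\cV_a\perp\cV_b$ for $a\neq b$, and $\cV_a\perp j\cV_a$. By \eqref{layers}, the eight spaces $\cV_a$, $j\cV_a$ are orthogonal.

Choose orthogonal $\QQ$-bases of these spaces and of their orthogonal complement in $\cD$. Multiply the basis elements by rational numbers so that their squared norms are within $\epsilon$ of 1. The code is $\epsilon$-cubic, and case 2) of Lemma \ref{pattern} holds with $s=2n$.

To obtain a cubic code, divide the inner product by $2\ell$. The Gaussian periods $\eta_t=\tau^t\eta_0$, $0\leq t<n$, form a basis of $E$, and $\Tr_{E/\QQ}(\eta_t\eta_{t'})=\ell\delta_{tt'}-(\ell-1)/n$. So the $\eta_t-\eta_{t+m}$, $0\leq t<m$, are an orthonormal basis of $Fy$. In the basis $\eta_t+\eta_{t+m}$, the form $\varphi$ on $F$ is
\[\varphi(x)=\sum x_t^2-\frac{\ell-1}{m\ell}\Big(\sum x_t\Big)^2.\]
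If $\varphi_0$ is its restriction to $\sum x_t=0$, then $\varphi\cong\varphi_0\oplus[m\ell]$ and $\Sigma_m\cong\varphi_0\oplus[m]$. The Hilbert symbol $(m,\ell)$ is trivial at the primes dividing $2m$, where $\ell$ is a square. It is thus trivial at every place other than $\ell$, and at $\ell$ by reciprocity. So $[1,m\ell]\cong[m,\ell]$, and Witt cancellation gives $\varphi\cong\Sigma_{m-1}\oplus[\ell]$.

The forms on $\cV_1,\dots,\cV_4$ are $\varphi$, $\Sigma_m$, $r\varphi$ and $r\Sigma_m$. Since $m$ is even and $r$ is a sum of two squares, (F4) shows that these spaces contain orthonormal sets $\cX_a$ of sizes $m-1$, $m$, $m-2$ and $m$. Put $\cY_a=j\cX_a$. The form on $\cD$ is a sum of $2n$ copies of the form on $E$, and so is $\Sigma_{2n^2}$ by (F4). By (F2), the $\cX_a$ and $\cY_a$ extend to an orthonormal basis of $\cD$. Lemma \ref{pattern} applies with $s=2n-3$, which completes the proof of part 2).

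\subsection{Optimality for even $n_t$}
Let the code have the NVD property. For a nonempty set $\cX$ of weight matrices, let $\cB(\cX)$ be the complex algebra generated by the matrices $\bA\bA'^{-1}$ with $\bA,\bA'\in\cX$. For an algebra $\cB$, let $\cB|_\cU$ be the space of restrictions of its elements to a subspace $\cU\subseteq\CC^n$. All dimensions in this subsection are over $\CC$. The NVD property enters only through the following lemma, a stability inequality of Hilbert-Mumford type.

\begin{lemma}\label{stable}
If $\cX^\perp\neq\emptyset$, $\cB\supseteq\cB(\cX)$ and $\cU\neq0$, then $|\cX|/n\leq\dim(\cB|_\cU)/\dim\cU$.
\end{lemma}
\begin{IEEEproof}
Let $\cX=\{\bA_1,\dots,\bA_d\}$, $\bB\in\cX^\perp$, $u=\dim\cU$ and $e=\dim\cB|_\cU$. The Hermitian matrices $\bZ_i=j\bB^{-1}\bA_i$ generate an NVD lattice, and span a complex space $\cV$ of dimension $d$. Let $\boldsymbol\Pi$ be the orthogonal projection onto $\bA_1^{-1}\cU$. The subspace $\{\bX\in\cV:\bX\boldsymbol\Pi=\mathbf O\}$ has codimension at most $e$. Taking conjugate transposes, so does $\{\bX\in\cV:\boldsymbol\Pi\bX=\mathbf O\}$. Choose a basis $\bX_1,\dots,\bX_d$ of $\cV$ that contains bases of both subspaces.

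Put $\mathbf D=\bI_n+(t-1)\boldsymbol\Pi$ and let $t\to\infty$. The norm of $\mathbf D\bX_i\mathbf D$ is $O(t^2)$, and the exponent drops by one for each of the two subspaces that contains $\bX_i$. The product of these norms is therefore $O(t^{2e})$. By Hadamard's inequality and a fixed change of basis, the complex Gram matrix of the $\mathbf D\bZ_i\mathbf D$ has determinant $O(t^{4e})$. This Gram matrix is real, so the lattice generated by the $\mathbf D\bZ_i\mathbf D$ has covolume $O(t^{2e})$.

By Minkowski's theorem, this lattice has a nonzero element of norm $O(t^{2e/d})$, whose determinant is $O(t^{2en/d})$. By NVD, the same determinant has modulus at least a positive constant times $t^{2u}$. Hence $u\leq en/d$.
\end{IEEEproof}

\begin{lemma}\label{products}
Let $\cX_1\perp\cX_2$ be nonempty.
\begin{enumerate}
\item $|\cX_1||\cX_2|\leq n^2$.
\item If a weight matrix $\bC$ is HR-orthogonal to both sets, then $|\cX_1||\cX_2|\leq n^2/2$.
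\item If $\cX_3$ is HR-orthogonal to both sets, then $\min_i|\cX_i|\leq n/2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Suppose that $\cB_i\supseteq\cB(\cX_i)$ are pairwise commuting algebras, and let $\cU$ be a minimal nonzero subspace invariant under all of them. By Burnside's theorem, $\cU\cong\bigotimes\cU_i$, with $\cB_i$ acting as the full matrix algebra on the factor $\cU_i$. With $u_i=\dim\cU_i$, Lemma \ref{stable} gives
\begin{equation}\label{tensor}
|\cX_i|/n\leq u_i\Big/\prod_{l\neq i}u_l.
\end{equation}
By Lemma \ref{commute}, we may take $\cB_i=\cB(\cX_i)$. This proves 1).

For 2), put $\mathcal S_i=\cX_i\bC^{-1}$, so that $\mathcal S_1$ anticommutes with $\mathcal S_2$. Let $\cB_i$ be generated by the products of two elements of $\mathcal S_i$. It contains $\cB(\cX_i)$, because $\bX\bY^{-1}=(\bX\bY)(\bY^2)^{-1}$. Fix $\bT_i\in\mathcal S_i$. Then $\bT_1$ normalizes $\cB_1$ and commutes with $\cB_2$, and likewise with the indices exchanged. Hence $\bT_i\cU$ is again a minimal invariant subspace.

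If $\bT_1$ and $\bT_2$ both preserved $\cU$, they would act on different tensor factors and would commute on $\cU$. This is impossible, as they are invertible and anticommute. So we may assume that $\bT_1\cU\cap\cU=0$. Since $\bT_1$ commutes with $\cB_2$, the restriction of $\cB_2$ to $\cU\oplus\bT_1\cU$ still has dimension $u_2^2$. Lemma \ref{stable} gives $|\cX_2|/n\leq u_2/(2u_1)$. Multiplying by \eqref{tensor} for $i=1$ proves 2).

For 3), take $\cB_i=\cB(\cX_i)$, $i=1,2,3$. If some $u_i\geq2$, apply \eqref{tensor} to an index for which $u_i$ is least. Otherwise $\cU$ is a line. Choose $\bA_i\in\cX_i$. The anticommuting matrices $\bT_1=\bA_1\bA_3^{-1}$ and $\bT_2=\bA_2\bA_3^{-1}$ cannot both preserve $\cU$, so assume that $\bT_1$ does not. It commutes with $\cB_2$, by Lemma \ref{commute} applied to $\cX_1\cup\cX_3$ and $\cX_2$. Thus $\cB_2$ acts by scalars on the plane $\cU\oplus\bT_1\cU$, and Lemma \ref{stable} gives $|\cX_2|\leq n/2$.
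\end{IEEEproof}

\begin{lemma}\label{threehalves}
Let some mutually HR-orthogonal sets have size at most $n$ each, and let one weight matrix be HR-orthogonal to all of them. Then their total size is at most $3n/2$.
\end{lemma}
\begin{IEEEproof}
Suppose that the total size $S$ exceeds $3n/2$. Every set then has size less than $2S/3$. So some union of the sets has size in $[S/3,2S/3]$: take a single set of size at least $S/3$ if there is one, and otherwise add sets until $S/3$ is reached. This union and the union of the other sets have sizes with product at least $2S^2/9>n^2/2$. This contradicts Lemma \ref{products}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thmNVD}, part 3)]
Apply Lemma \ref{family} with $\mu(\cX)=|\cX|$. By part 1) of Lemma \ref{products}, every member of the family has size at most $n$. If there are at most two members, we are done. Otherwise, the smallest member has size at most $n/2$ by part 3) of that lemma, and the others have total size at most $3n/2$ by Lemma \ref{threehalves}.
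\end{IEEEproof}

\subsection{Optimality for odd $n_t$}
We first show that an NVD lattice of full rank must come from a division algebra. Kim and Oh \cite{KO} applied Ratner's theorem in this way to lattices of real matrices, using the classification of twisted determinant forms in \cite{Wat}. We need the complex case, and include a proof. The two results used are the following.
\begin{itemize}
\item {\it Ratner's theorem} \cite{Ratner}. Let $G\subset SL_d(\RR)$ be a connected Lie subgroup generated by unipotent one-parameter subgroups, and let $\Lambda\subset\RR^d$ be a lattice of rank $d$. The closure of $G\Lambda$ in the space of lattices is $G'\Lambda$, where $G'\supseteq G$ is a closed connected subgroup in which the stabilizer $\Gamma$ of $\Lambda$ is a lattice.
\item {\it Borel's density theorem} \cite[Sec. 4.7]{Morris}. The Zariski closure of such a lattice $\Gamma$ contains all unipotent elements of $G'$.
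\end{itemize}

\begin{lemma}\label{rigid}
Let $n\geq3$, and let $\Lambda\ni\bI_n$ be an NVD lattice of rank $2n^2$ in $\CC^{n\times n}$. Then $\Lambda$ lies in a division algebra $\cD\subset\CC^{n\times n}$ of dimension $n^2$ over its center, which is a number field $\LL\subset\CC$.
\end{lemma}
\begin{IEEEproof}
Let $G$ consist of the maps $\bX\mapsto\bA\bX\bB$ with $\det\bA=\det\bB=1$. Its Lie algebra is $\mathfrak g=\mathfrak l\oplus\mathfrak r$, where $\mathfrak l$ and $\mathfrak r$ are the left and the right multiplications by traceless matrices. Let $G'$ and $\Gamma$ be given by Ratner's theorem, and let $\mathfrak g'$ be the Lie algebra of $G'$. A positive lower bound for $|\det|$ on the nonzero lattice points passes to the closure of $G\Lambda$. So $G'$ is not transitive on the nonzero matrices.

As a real $G$-module, the space of $\RR$-linear maps of $\CC^{n\times n}$ is
\[\CC\oplus\mathfrak l\oplus\mathfrak r\oplus(\mathfrak l\otimes_\CC\mathfrak r)\oplus\mathfrak a,\]
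where $\mathfrak a$ consists of the conjugate-linear maps. Each of the last four summands is irreducible over $\CC$ and is not isomorphic to its complex conjugate. (For $\mathfrak a$, this holds because $\CC^n$ is not self-dual when $n\geq3$.) They are therefore irreducible over $\RR$, and they are pairwise non-isomorphic. If $\mathfrak g'$ contained $\mathfrak l\otimes\mathfrak r$ or $\mathfrak a$, then $\mathfrak g'\bX=\CC^{n\times n}$ for all $\bX\neq\mathbf O$. All nonzero orbits would be open, and $G'$ would be transitive. Hence $\mathfrak g\subseteq\mathfrak g'\subseteq\mathfrak g+j\RR$.

By Borel's theorem, the Lie algebra of the Zariski closure of $\Gamma$ also lies between $\mathfrak g$ and $\mathfrak g+j\RR$. It is defined over $\QQ$ with respect to $J=\QQ\Lambda$. So are its derived algebra $\mathfrak g$ and the commutant $\CC$ of $\mathfrak g$. Thus the scalars that preserve $J$ form an imaginary quadratic field $\KK$. We have $J\otimes_\KK\CC=\CC^{n\times n}$, and the complex Lie algebra $\mathfrak g$ is defined over $\KK$. Its simple ideals $\mathfrak l$ and $\mathfrak r$ are either defined over $\LL=\KK$, or are defined over a quadratic extension $\LL$ of $\KK$ and exchanged by its nontrivial automorphism.

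Put $\cD=\LL J$. For $\bX\in\cD$, left multiplication by $\bX$ is the only element of $\mathfrak l+\CC$ that sends $\bI_n$ to $\bX$, and so it is defined over $\LL$. Hence $\cD$ is an algebra of dimension $n^2$ over $\LL$. It spans $\CC^{n\times n}$, so its center is $\LL$. If $\LL=\KK$, then $\cD=J$ has no nonzero singular element.

Otherwise, the automorphism of $\LL/\KK$ induces a map $*$ of order two on $\cD$, with fixed set $J$. Since it exchanges $\mathfrak l$ and $\mathfrak r$ and fixes $\bI_n$, we have $(\bX\bY)^*=\bY^*\bX^*$. Let $\bX\in\cD$ be singular. For every $\bY\in J$, the matrix $\bX\bY\bX^*$ is a singular element of $J$, and so is zero. As $J$ spans $\CC^{n\times n}$, this forces $\bX=\mathbf O$. In both cases $\cD$ is a division algebra.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thmNVD}, part 4)]
Apply Lemma \ref{rigid} to $\Lambda\bA_1^{-1}$. All the quotients $\bA\bA'^{-1}$ of weight matrices lie in $\cD$. Let $\mu(\cX)$ be the dimension over $\LL$ of the division subalgebra generated by those with $\bA,\bA'\in\cX$. If $\cX\subseteq\cC$, then $\mu(\cX)\mid\mu(\cC)\mid n^2$. If $\cX\perp\cY$ are nonempty, then Lemma \ref{commute} and the double centralizer theorem give $|\cX|\leq\mu(\cX)$ and $\mu(\cX)\mu(\cY)\mid n^2$.

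Since $n$ is odd, the family of Lemma \ref{family} has at most two members. A single member has size less than $n$. If there are two, $\cX$ and $\cY$, we claim that
\[\mu(\cX)\leq n,\qquad\mu(\cY)\leq n,\qquad\mu(\cX)\mu(\cY)\leq n^2/p.\]
If both are light, the product is a proper divisor of $n^2$. Otherwise $\cY=\cC^\perp$, with $\cX\subseteq\cC$ and $\mu(\cX)<n\leq\mu(\cC)$. Then $\mu(\cC)\geq p\mu(\cX)$ and $\mu(\cY)\leq n^2/\mu(\cC)$. This proves the claim. Finally, $x+y\leq n+xy/n$ for $x,y\leq n$, so $\sigma\leq n+n/p$.
\end{IEEEproof}

\section{Comparison with known codes}\label{sec6}
Table \ref{tab} lists the exponents of $M$. The column for \cite{NR1} is computed by conditional decoding of its 2-group decodable subcodes, with quantization. The last two columns are for the $\epsilon$-cubic codes.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
System & Generalized Silver \cite{SR} & 2-group subcodes \cite{NR1} & Theorem \ref{thmFD} & Theorem \ref{thmNVD} (NVD)\\ \hline
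$4\times2$ & 4.5 & 5 & 4 & 4\\
$4\times4$ & 12.5 & 13 & 12 & 12\\
$5\times5$ & -- & 22 & 19.5 & 22\\
$6\times6$ & -- & 30.5 & 28 & 30\\
$8\times2$ & 9.5 & 7.5 & 8 & 8\\
$8\times4$ & 25.5 & 23 & 18 & 24\\
$8\times8$ & 57.5 & 55 & 50 & 56\\
$16\times16$ & 243.5 & 223 & 198 & 240\\ \hline
\end{tabular}
\caption{Exponent of $M$ in the ML-decoding complexity}\label{tab}
\end{table}

For $n=2^a\geq4$ and every $n_r\geq2$, the cubic codes of Theorem \ref{thmFD} save at least $2n>3n/2+1$. They thus have lower complexity than the generalized Silver codes, together with proven full-diversity and, for $n_r\geq n$, exact information losslessness. For $n=2^a\geq8$, the cubic NVD codes of Theorem \ref{thmNVD} save at least $2n-3\geq3n/2+1$. So NVD can be added to exact information losslessness without exceeding the complexity of \cite{SR}.

The lower bounds also account for the earlier results. In an NVD code with mutually HR-orthogonal groups of sizes $d_1\geq\dots\geq d_g$, Lemma \ref{products} gives $d_2\leq n$, and Lemma \ref{threehalves} then gives $d_2+\dots+d_g\leq3n/2$. Hence the complexity of \cite{SR}, \cite{VHO} and \cite{MIDO} cannot be lowered for NVD codes by conditional decoding of such groups. Lemma \ref{products} also shows that the 2-group decodable codes of \cite{NR1} cannot have the NVD property with PAM inputs when $\lfloor n/2\rfloor^2+1>n$, that is, for $n=4$ and $n\geq6$.

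\section{Discussion}\label{sec7}
We have determined the least complexity, in the sense of Definition \ref{defsav}, of full-rate STBCs with full-diversity and of those with NVD. In particular, both are now known for every $n_t$ when $n_r\geq n_t$. Without NVD the optimal saving grows quadratically with $n_t$, while with NVD it is at most $2n_t$.

Some questions remain. We do not know whether the extra factors paid for exactly cubic codes, $M$ in Theorem \ref{thmFD} and $M^{3/2}$ in Theorem \ref{thmNVD}, are necessary. The optimum is not determined for $n_r=1$, for full-diversity codes with $n_r<n_t/2$ (where the codes of \cite{NR1} can be better than ours), or for NVD codes with odd $n_t>n_r$. Finally, the coding gain has not been optimized, and for $n_r<n_t$ we do not claim the advantage in mutual information that is obtained in \cite{SR}.

\end{document}
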